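\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{bm}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\let\vec\bm
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{Perfectly packing a cube by cubes at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 2$. We prove that the $d$-dimensional cubes of sidelength $n^{-t}$ for $n\geq n_0$ perfectly pack a cube whenever $\frac1d<t\leq\frac1{d-1}$ and $n_0$ is large in terms of $d$ alone. Tao (for $d=2$) and McClenagan (for all $d$) proved this for $t<\frac1{d-1}$, with $n_0$ depending on $t$. The new endpoint includes the squares of sidelength $1/n$ for $n\geq n_0$, which is the tail version of a problem of Meir and Moser. We also show that the interval cannot be enlarged: no perfect packing exists for any rational $t>\frac1{d-1}$, and at most countably many irrational $t>\frac1{d-1}$ can admit one.
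\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$. A \textit{brick} in $\R^d$ is a product of $d$ closed intervals of positive length, and a \textit{cube} is a brick whose sides are all equal. To \textit{pack} a collection of bricks in a set $\Omega\subset\R^d$ is to translate them into $\Omega$ so that no two interiors meet. The packing is \textit{perfect} if it covers $\Omega$ up to a set of measure zero.

Meir and Moser \cite{meir-moser} asked whether the rectangles $\frac1n\times\frac1{n+1}$, $n\geq1$, perfectly pack the unit square, and whether the squares of sidelength $\frac1n$, $n\geq 2$, perfectly pack a rectangle. Both questions are open. Much of the progress on them concerns the sidelengths $n^{-t}$, for which the difficulty grows with $t$. Following work of Chalcraft \cite{chalcraft} and W\"astlund \cite{wastlund}, among others, Januszewski and Zielonka \cite{jz} packed the whole sequence of squares into a rectangle for $\frac12<t\leq\frac23$. Tao \cite{tao} showed that for every $\frac12<t<1$ the squares with $n\geq n_0$ perfectly pack a square once $n_0$ is large in terms of $t$. McClenagan \cite{mcclenagan} proved the corresponding theorem in dimension $d$ for $\frac1d<t<\frac1{d-1}$, and Sono \cite{sono} extended Tao's theorem to other sequences.

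These arguments stop short of the critical exponent $t=\frac1{d-1}$, where the total surface area of the cubes diverges only logarithmically. Two recent papers address this exponent in the plane. Kislovskiy, Lerner and Senkevich \cite{slack} introduced the Slack-Pack algorithm and showed that it packs the tails of both Meir--Moser sequences, conditionally on two unproved assumptions. Jiang \cite{jiang} then proved unconditionally, by a randomized construction, that the rectangles $\frac1n\times\frac1{n+1}$ for $n\geq n_0$ perfectly pack a square if $n_0$ is large and right-angle rotations are allowed. We know of no earlier unconditional theorem at the critical exponent for squares, and of none in any dimension $d\geq3$.

Our main result reaches the critical exponent in every dimension, with a threshold that does not depend on $t$.

\begin{theorem}\label{r-main}
There is a number $N_0$, depending only on $d$, with the following property. If $\frac1d<t\leq\frac1{d-1}$ and $n_0\geq N_0$, then the cubes of sidelength $n^{-t}$ for $n\geq n_0$ perfectly pack a cube of volume $\sum_{n=n_0}^\infty n^{-dt}$.
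\end{theorem}

In particular, the squares of sidelength $1/n$ for $n\geq n_0$ perfectly pack a square, and the three-dimensional cubes of sidelength $1/\sqrt n$ for $n\geq n_0$ perfectly pack a cube. The proof also gives Jiang's theorem, without rotations.

The condition $t>\frac1d$ is needed for the total volume to be finite. Our second result shows that the upper endpoint is sharp as well.

\begin{theorem}\label{r-sharp}
There is a countable set $E\subset\R$ with the following property. Let $t>\frac1{d-1}$, and suppose that $t$ is rational or that $t\notin E$. Then for no $n_0\geq1$ can the cubes of sidelength $n^{-t}$, $n\geq n_0$, perfectly pack a brick, even if arbitrary rotations are allowed.
\end{theorem}

For example, when $d\geq3$ no tail of the cubes of sidelength $1/n$ perfectly packs a brick. We do not decide what happens for irrational $t\in E$ above the critical exponent, and we do not settle the original questions of Meir and Moser, in which no initial terms may be dropped.

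To prove Theorem \ref{r-main}, we keep the unfilled space divided into bricks of small total surface area, so that a comparison with the unfilled volume always produces a wide brick. This principle goes back to \cite{chalcraft}. As in \cite{tao,mcclenagan}, a wide brick is filled with a nearly regular array of cubes. At the critical exponent, however, the surface area of the gaps has to stay bounded forever, so we cannot afford to multiply it by a constant each time a gap is refilled. We therefore fill each thin gap with a single layer of cubes that are only slightly smaller than its thickness. The still thinner gaps left above these cubes have no more area in total than the gap they replace.

The idea of deliberately leaving such gaps and filling them later by single rows comes from \cite{slack}. The resulting difficulty is that too many gaps may require cubes of the same size. Jiang \cite{jiang} controls this by reserving indices in advance and recording the load on each range of indices, and we use the same kind of bookkeeping. The new point is that the two approaches can be combined. If the arrays in the wide bricks grow like a power of $n$, then the gap area they create at the critical exponent is summable and small. The gaps then use only a small proportion of the cubes, and a deterministic greedy rule prevents congestion. We also use a new sheared arrangement of nearly equal bricks, which works in every dimension with polynomial error terms.

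Section \ref{s-lemmas} fixes notation. Section \ref{s-reductions} deduces Theorem \ref{r-main} from the more general Proposition \ref{r-general} and states the local packing result, Theorem \ref{r-pack}. These are proved in Sections \ref{s-schedule} and \ref{s-pack}, respectively. Section \ref{s-sharp} contains the proof of Theorem \ref{r-sharp}.

\section{Preliminary Lemmas and Notation}\label{s-lemmas}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $|X|\leq CY$ for a constant $C$ that depends only on $d$, and $X\asymp Y$ if $X\ll Y\ll X$. In particular, implied constants never depend on $t$. We fix
\[
\alpha:=\frac1{2d+6},\qquad b:=2d,
\]
then a number $M$ sufficiently large in terms of $d$, and finally a number $N_0$ sufficiently large in terms of $M$ and $d$.

Until Section \ref{s-sharp} we assume $\frac1d<t\leq\frac1{d-1}$, so that $t\leq1$. For real $x\geq1$ put
\[
s_x:=x^{-t},\qquad \kappa(x):=x\,s_x^{d-1}=x^{1-(d-1)t}.
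\]
The function $\kappa$ is nondecreasing, and $\kappa(x)\asymp\kappa(y)$ whenever $x\asymp y$. At the critical exponent it is identically $1$. The function $x^\alpha s_x$ is decreasing. For $1\leq x\leq y\ll x$, the mean value theorem gives
\begin{equation}\label{mvt}
s_x-s_y\leq\frac{y-x}{x}\,s_x\qquad\text{and}\qquad s_x-s_y\asymp\frac{y-x}{x}\,s_x .
\end{equation}

Let $w_1(B)\leq\dots\leq w_d(B)$ be the sidelengths of a brick $B$. Its \textit{width} is $w(B):=w_1(B)$, and its \textit{area} is the measure of a largest facet,
\[
\area(B):=w_2(B)\cdots w_d(B)=\frac{\vol(B)}{w(B)} .
\]
Increasing a side cannot decrease the area. The volume and area of a finite collection of bricks are defined by summation. For $R\geq1$, we call $B$ \textit{$R$-flat} if $w_2(B)\geq R\,w(B)$. A \textit{partition} of a set is a finite collection of bricks with disjoint interiors whose union agrees with the set up to measure zero. Degenerate boxes arising in a construction are discarded.

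\begin{lemma}\label{r-chop}
Let $B$ be a brick.
\begin{enumerate}[(i)]
\item If $0<\ell\leq w(B)$, then $B$ has a partition into bricks with all sides in $[\ell,2\ell]$. If $\ell=w(B)$, the partition can be chosen with total area $\area(B)$.
\item If $B$ is $R$-flat and has width $h$, then $B$ has a partition, of total area $\area(B)$, into bricks of width $h$ whose other sides lie in $[Rh,2Rh]$.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval of length $L\geq\ell$ splits into $\lfloor L/\ell\rfloor$ equal intervals with length in $[\ell,2\ell]$. For (i), apply this to every side. For (ii), apply it with $\ell=Rh$ to every side but the shortest. In both assertions about area, every piece has width $w(B)$, so the additivity of area follows from that of volume.
\end{proof}

\section{Initial Reductions}\label{s-reductions}

From now until the end of Section \ref{s-schedule}, let $n_0\geq N_0$, and for each $n\geq n_0$ let $C_n$ be a brick with all sides in $[s_{n+1},s_n]$. We will prove the following statement.

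\begin{prop}\label{r-general}
Let $\mathcal B$ be a finite collection of bricks with disjoint interiors such that
\[
\vol(\mathcal B)=\sum_{n=n_0}^\infty\vol(C_n).
\]
Suppose that the members of $\mathcal B$ of width less than $n_0^\alpha s_{n_0}$ have total area at most $M^{-8}\kappa(n_0)$. Then the bricks $C_n$, $n\geq n_0$, perfectly pack $\bigcup_{B\in\mathcal B}B$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{r-main}]
Let $\mathcal B$ consist of one cube of volume $\sum_{n\geq n_0}\vol(C_n)$. This volume is at least $n_0s_{2n_0}^d$, so the cube has width at least $\frac12n_0^{1/d}s_{n_0}\geq n_0^\alpha s_{n_0}$. Hence Proposition \ref{r-general} applies. The theorem is the case in which $C_n$ is a cube of sidelength $s_n$.
\end{proof}

Taking instead $d=2$, $t=1$ and $C_n=[0,\frac1n]\times[0,\frac1{n+1}]$ gives the theorem of \cite{jiang} using translations only.

The geometric input for Proposition \ref{r-general} is the next theorem. It plays the role of the near-lattice packings in \cite{tao,mcclenagan}, but we need explicit error terms and a description of the shapes that remain. We will use it in dimensions $d$ and $d-1$.

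\begin{theorem}\label{r-pack}
Let $1\leq D\leq d$, $k\geq4$, $s>0$ and $\eta>0$, and suppose that $\rho:=4^{D+2}k^2\eta\leq\frac14$. Let $S\subset\R^D$ be a brick with sides $L_1,\dots,L_D\in[ks,2ks]$, and put $k_r:=\lfloor L_r/s\rfloor-1$. Then any $k_1\cdots k_D$ bricks in $\R^D$ with all sides in $[(1-\eta)s,s]$ can be packed in $S$ so that the rest of $S$ has a partition into
\begin{enumerate}[(i)]
\item $D$ \emph{margins}, each with one side at most $2s$ and the others in $[ks/2,2ks]$;
\item $O(k^{D-1})$ \emph{films}, each with one side at most $2\rho s$ and the others in $[s/2,s]$;
\item $O(k^D)$ \emph{splinters}, each with two sides at most $2\rho s$ and all sides at most $s$.
\end{enumerate}
There are no splinters if $D=1$.
\end{theorem}

Note that $k/2\leq k_r\leq2k$. We postpone the proof to Section \ref{s-pack} and record two consequences. The first says that a wide brick can be filled so that almost all of the remaining area belongs to flat bricks.

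\begin{cor}\label{r-bulk}
Let $n\geq n_0$, $M\leq k\leq n^\alpha$ and $\ell=ks_n$, and let $B$ be a brick with all sides in $[\ell,2\ell]$. There is an integer $u$ with $(k/2)^d\leq u\leq(2k)^d$ such that any $u$ of the bricks $C_m$ with $n\leq m<n+3u$ can be packed in $B$, with the rest of $B$ partitioned into
\begin{enumerate}[(i)]
\item $M$-flat bricks of width at most $s_n/4$, with total area $O(\ell^{d-1})$;
\item further bricks, with total area $O(n^{-1/2}\ell^{d-1})$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{r-pack} with $D=d$, $s=s_n$, $\eta=3(2k)^d/n$ and $u=k_1\cdots k_d$. The sides of the $C_m$ lie in $[(1-\eta)s,s]$ by \eqref{mvt}, and
\[
M\rho\leq k\rho\ll k^{d+3}/n\leq n^{-1/2}.
\]
In particular $\rho\leq1/(4M)$. Slice each margin into eight equal layers across its short side. These layers and the films are $M$-flat, have width at most $s/4$, and have total area $O(k^{d-1}s^{d-1})$. The splinters have total area $O(k^d\rho s^{d-1})=O(n^{-1/2}\ell^{d-1})$.
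\end{proof}

The second says that a flat brick can be filled with almost no increase in area.

\begin{cor}\label{r-layer}
Let $R\geq M$, and let $P$ be a brick of width $h$ whose other sides lie in $[Rh,2Rh]$. There is a positive integer $u\leq\area(P)/h^{d-1}$ such that any $u$ bricks with all sides in $[(1-R^{-3})h,h)$ can be packed in $P$, each resting on the same largest facet of $P$, with the rest of $P$ partitioned into
\begin{enumerate}[(i)]
\item the $u$ \emph{lids}, that is, the parts of $P$ directly above the packed bricks;
\item further bricks, with total area $O(\area(P)/R)$.
\end{enumerate}
Each lid is $2R$-flat, has width at most $h/M$, and has area at most $h^{d-1}$. In particular, the lids have total area at most $\area(P)$.
\end{cor}

\begin{proof}
Write $P=S\times[0,h]$. Pack the bases of the given bricks in $S$ by Theorem \ref{r-pack}, with $D=d-1$, $k=R$, $s=h$ and $\eta=R^{-3}$, so that $\rho\ll1/R$. The number $u=k_1\cdots k_{d-1}$ is at most $\area(P)/h^{d-1}$. A lid has one side at most $R^{-3}h$ and the others in $[h/2,h]$, which gives its stated properties.

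The bricks in (ii) are the products of the margins, films and splinters with $[0,h]$. Such a product has area $O(R^{d-2}h^{d-1})$ for a margin, at most $h^{d-1}$ for a film, and at most $2\rho h^{d-1}$ for a splinter. The total is $O(R^{d-2}h^{d-1})$, whereas $\area(P)\geq R^{d-1}h^{d-1}$.
\end{proof}

\section{Scheduling the Gaps}\label{s-schedule}

In this section we prove Proposition \ref{r-general}. We describe an algorithm, bound the area that it creates, and show that it never gets stuck.

\subsection*{The algorithm}
At each stage, finitely many of the $C_m$ have been packed, and the rest of $\bigcup_{B\in\mathcal B}B$ is partitioned into \textit{free} bricks. The $C_m$ are not packed in order. We write $n$ for the least index not yet packed and call it the \textit{current index}.

Every free brick is labelled as \textit{stock}, as \textit{scrap}, or as a \textit{plate} of some rank $j\geq0$. Initially the members of $\mathcal B$ of width at least $n_0^\alpha s_{n_0}$ are stock and the others are scrap. Put $R_j:=2^jM$. A plate $P$ of rank $j$ and width $h$ will always have its other sides in $[R_jh,2R_jh]$. Its \textit{due index} is the real number
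\[
\nu(P):=h^{-1/t},\qquad\text{so that }h=s_{\nu(P)}.
\]

Define the \textit{coarse windows} $U_q$ and the \textit{fine windows} $V_q$ by
\[
U_q:=\big[(1+M^{-4})^q,(1+M^{-4})^{q+1}\big)\quad(q\geq0),\qquad V_q:=\big[q^b,(q+1)^b\big)\quad(q\geq1).
\]
A plate $P$ will be filled using indices from the set
\[
J(P):=\begin{cases}
\{m\in U_{q+2}: m\equiv1 \pmod 3\}&\text{if $P$ has rank $0$ and $\nu(P)\in U_q$},\\
\{m\in V_{q+2}: m\equiv2 \pmod 3\}&\text{if $P$ has positive rank and $\nu(P)\in V_q$}.
\end{cases}
\]
The \textit{load} of $V_q$ is the total area of all plates of positive rank created so far, whether or not they are still free, whose due index lies in $V_q$. We call $V_q$ \textit{full} if its load exceeds
\[
\theta_q:=M^{-4}\,\frac{\kappa(q^b)}{q}.
\]

The algorithm performs a plate step if some free plate has due index less than $4n$, and a bulk step otherwise.

\textit{Plate step.} Choose a free plate $P$ with $\nu(P)<4n$. Let $j$ be its rank and $h$ its width, and let $u$ be given by Corollary \ref{r-layer} with $R=R_j$. For $m\in J(P)$, let $c_m$ be the side of $C_m$ parallel to the shortest side of $P$. If $C_m$ is used, its lid will have width $h-c_m$, corresponding to the due index
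\[
\nu_m:=(h-c_m)^{-1/t}.
\]
Select $u$ distinct unpacked indices $m\in J(P)$ one at a time, requiring each time that the fine window containing $\nu_m$ is not full. As soon as $m$ is selected, add the area of its lid to the load of that window. Then pack the selected bricks in $P$ by Corollary \ref{r-layer}. Using Lemma \ref{r-chop}(ii), divide the lids into plates of rank $j+1$, called the \textit{children} of $P$. These account exactly for the load just added. Label the other leftover bricks as scrap.

\textit{Bulk step.} Choose a stock or scrap brick $B$ with $w(B)\geq Ms_n$, and put
\[
\ell:=\min\big(w(B),\,n^\alpha s_n\big).
\]
Using Lemma \ref{r-chop}(i), divide $B$ into bricks with sides in $[\ell,2\ell]$. Label them as stock if $\ell=n^\alpha s_n$, and as scrap otherwise; in the latter case we use a partition that preserves area. Apply Corollary \ref{r-bulk} to one of these bricks, using the $u$ least unpacked indices. Divide the resulting $M$-flat bricks into plates of rank $0$ by Lemma \ref{r-chop}(ii), and label the other leftover bricks as scrap.

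We will show by induction that each step can be carried out and that the following properties hold between steps.
\begin{enumerate}[(P1)]
\item Every index packed in a bulk step is less than $n$. Consequently, no multiple of $3$ that is at least $n$ has been packed.
\item Every free plate has due index at least $2n$. Every plate of rank $j$ created so far has due index at least $M^jn_0$.
\item Every stock brick has width at least $n^\alpha s_n$.
\item Every fine window $V_q$ has load at most $2\theta_q$.
\end{enumerate}
They hold initially. In the next three lemmas, we assume that finitely many steps have been completed and that (P1)--(P4) have held after each of them.

\subsection*{The area of the gaps}
Let $Y$ be the total area of all plates of rank $0$ created so far. The children of a plate have no more area in total than the plate itself. By induction on the number of generations,
\begin{equation}\label{antichain}
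\area(\mathcal A)\leq Y
\end{equation}
for every family $\mathcal A$ of plates created so far in which no member descends from another. This applies to the free plates and to the plates of any one rank. Since a child is at most half as wide as its parent, it also applies to the plates with width in any one interval $[x,2x)$.

\begin{lemma}\label{r-area}
Both $Y$ and the total area of the free scrap are $O(M^{-8}\kappa(n))$.
\end{lemma}

\begin{proof}
Let $X$ be the area of the initial scrap plus the area of all scrap produced so far by part (ii) of Corollaries \ref{r-bulk} and \ref{r-layer}. Let $Z$ be the sum of $\ell^{d-1}$ over the bulk steps so far. Write $Z=Z_1+Z_2$, where $Z_1$ comes from the steps in which the pieces of $B$ were labelled as scrap, and $Z_2$ from those in which they were labelled as stock.

In a step of the first kind, $B$ was scrap by (P3). Dividing it preserved its area, and a piece of area at least $\ell^{d-1}$ was then used up. In a step of the second kind, dividing $B$ created no scrap. Therefore
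\begin{equation}\label{scrap}
\area(\text{free scrap})+Z_1\leq X.
\end{equation}

Consider a step of the second kind, made when the current index was $n'$. It had $k=(n')^\alpha$, and it packed at least $(k/2)^d$ indices $m$, all in $[n',2n']$. Hence $\ell^{d-1}=k^{d-1}s_{n'}^{d-1}$ is at most a constant times the sum of $m^{-\alpha}s_m^{d-1}$ over these indices. By (P1) and the monotonicity of $\kappa$,
\begin{equation}\label{stock}
Z_2\ll\sum_{n_0\leq m<n}\frac{\kappa(m)}{m^{1+\alpha}}\ll n_0^{-\alpha}\kappa(n)\leq M^{-8}\kappa(n).
\end{equation}

Corollary \ref{r-bulk}(i) gives $Y\ll Z$. The plates of rank $j$ have total area at most $Y$, so by Corollary \ref{r-layer} they have produced scrap of area $O(Y/R_j)$. Together with Corollary \ref{r-bulk}(ii) and the hypothesis on $\mathcal B$, this gives
\begin{equation}\label{X}
X\ll M^{-8}\kappa(n_0)+n_0^{-1/2}Z+\sum_{j\geq0}\frac{Y}{2^jM}\ll M^{-8}\kappa(n)+\frac ZM .
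\end{equation}
By \eqref{scrap}, \eqref{stock} and \eqref{X}, we have $Z\leq X+Z_2\ll M^{-8}\kappa(n)+Z/M$. Since $Z$ is finite and $M$ is large, the last term can be absorbed. Thus $Z$, and with it $X$ and $Y$, is $O(M^{-8}\kappa(n))$. The bound for the free scrap follows from \eqref{scrap}.
\end{proof}

\subsection*{Carrying out the steps}

\begin{lemma}\label{r-bulk-step}
If every free plate has due index at least $4n$, then a bulk step can be carried out. It increases $n$ and preserves \textup{(P1)--(P4)}.
\end{lemma}

\begin{proof}
The free volume equals the total volume of the unpacked $C_m$. By (P1), it is at least
\[
\sum_{\substack{n\leq m\leq2n\\ 3\mid m}}s_{m+1}^d\gg ns_n^d=\kappa(n)s_n.
\]
Any stock brick has width at least $Ms_n$, by (P3). Suppose that there is no stock and that all scrap has width less than $Ms_n$. The free plates have width less than $s_n$, so \eqref{antichain} and Lemma \ref{r-area} show that the free volume is $O(M^{-7}\kappa(n)s_n)$. This is a contradiction for large $M$, so a suitable $B$ exists.

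The number $k=\ell/s_n$ lies in $[M,n^\alpha]$. By (P1), the interval $[n,n+3u)$ contains at least $u$ unpacked indices. Hence Corollary \ref{r-bulk} applies. The new current index $n'$ exceeds all the indices just packed, which gives (P1), and it satisfies
\[
n<n'\leq n+3u+2\leq2n,
\]
since $u\leq2^dn^{\alpha d}\leq 2^dn^{1/2}$. The new plates have width at most $s_n/4\leq s_{4n}$. Thus all free plates, old and new, have due index at least $4n\geq2n'$, which gives (P2). Property (P3) persists because $x^\alpha s_x$ is decreasing, and no load has changed.
\end{proof}

\begin{lemma}\label{r-plate-step}
If $P$ is a free plate with $\nu(P)<4n$, then a plate step can be carried out on $P$. It leaves $n$ unchanged and preserves \textup{(P1)--(P4)}. The children of $P$ have due index at least $4n$.
\end{lemma}

\begin{proof}
Let $P$ have rank $j$ and width $h$, and write $\nu=\nu(P)$ and $R=R_j$. Put
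\[
\tau:=\begin{cases}M^{-4}&\text{if }j=0,\\ \nu^{-1/b}&\text{if }j\geq1.\end{cases}
\]
We may assume $M\geq2^{4b}$ and $N_0\geq M^{4b}$. Then (P2) gives $\nu^{1/b}\geq M^{j/b}n_0^{1/b}\geq R^4$, so in both cases
\begin{equation}\label{tau}
\nu^{-1/b}\leq\tau\leq R^{-4}.
\end{equation}

The window used to define $J(P)$ is the second one after the window of the same kind that contains $\nu$. All three windows have length $\asymp\tau\nu$, and $\tau\nu\geq\nu^{3/4}$ is large. Therefore
\begin{equation}\label{supply}
|J(P)|\gg\tau\nu,
\end{equation}
and each $m\in J(P)$ satisfies $m>\nu$ and $m-\nu\asymp m+1-\nu\asymp\tau\nu$. By \eqref{mvt}, every side $c$ of such a $C_m$ satisfies $c<h$ and
\begin{equation}\label{slack}
h-c\asymp\tau h.
\end{equation}
By \eqref{tau}, and since $R\geq M$ is large, it follows that $c\in[(1-R^{-3})h,h)$. Thus Corollary \ref{r-layer} applies to any $u$ indices from $J(P)$.

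It remains to show that the selection can be completed. Suppose that fewer than $u$ indices have been selected. We count the elements of $J(P)$ that are unavailable for each of the two possible reasons.

\textit{Indices already packed or selected.} All elements of $J(P)$ exceed $\nu\geq2n$. By (P1), they can only have been taken by plates $P'$ for which $J(P')$ meets $J(P)$. For such a plate, including $P$ itself, the ranks of $P$ and $P'$ are both zero or both positive, and the two due indices lie in the same window of the corresponding kind. In particular $w(P')\asymp h$, so the number of indices taken by $P'$ is
\[
\ll\frac{\area(P')}{h^{d-1}}=\frac{\nu\,\area(P')}{\kappa(\nu)}.
\]
If $j=0$, these plates have total area at most $Y\ll M^{-8}\kappa(n)\leq M^{-4}\tau\kappa(\nu)$. If $j\geq1$ and $\nu\in V_q$, then $q\asymp1/\tau$, and by (P4) they have total area at most $2\theta_q\ll M^{-4}\tau\kappa(\nu)$. In either case, $O(M^{-4}\tau\nu)$ elements of $J(P)$ have been packed or selected.

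\textit{Indices $m$ for which $\nu_m$ lies in a full window.} Put
\[
\mu:=\tau^{-1/t}\nu,\qquad\sigma:=\mu^{-1/b},
\]
so that $s_\mu=\tau h$. By \eqref{slack}, we have $\nu_m\asymp\mu$ for all $m\in J(P)$. Since $1/t<d$ and $b=2d$, \eqref{tau} gives $\nu\leq\mu\leq\nu^{3/2}$. As $b\geq4$, we obtain $\sigma\geq\nu^{-3/8}$ and $\tau\geq\nu^{-1/4}$. Hence
\begin{equation}\label{resolution}
\sigma\nu\geq\sigma\tau\nu\geq\nu^{3/8}.
\end{equation}

Call a fine window \textit{relevant} if it contains $\nu_m$ for some $m\in J(P)$. A relevant window $V_q$ has $q\asymp1/\sigma$. It consists of numbers $\asymp\mu$, has length $\asymp\sigma\mu$, and satisfies
\begin{equation}\label{theta}
\theta_q\asymp M^{-4}\sigma\kappa(\mu).
\end{equation}
All plates with due index in a relevant window have width $\asymp\tau h$, so their widths lie in $O(1)$ intervals of the form $[x,2x)$. By \eqref{antichain}, those created before the present step have total area $O(Y)$. The lids selected in the present step add at most $\area(P)\leq Y$. By Lemma \ref{r-area}, the loads of the relevant windows therefore sum to $O(M^{-8}\kappa(\mu))$. Comparing with \eqref{theta}, we see that only $O(M^{-4}/\sigma)$ relevant windows are full.

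Fix a relevant window $V_q$. By \eqref{mvt}, the condition $\nu_m\in V_q$ confines $h-c_m=s_{\nu_m}$, and hence $c_m$, to an interval of length $O(\sigma\tau h)$. On the other hand $c_m\in[s_{m+1},s_m]$, and for $m\in J(P)$ these intervals have disjoint interiors and length $\gg h/\nu$. So the condition holds for $O(1+\sigma\tau\nu)$ values of $m$, which is $O(\sigma\tau\nu)$ by \eqref{resolution}. Summing over the full windows, we again exclude $O(M^{-4}\tau\nu)$ elements of $J(P)$.

Since $M$ is large, \eqref{supply} shows that some $m\in J(P)$ is still available. Selecting it adds at most
\[
h^{d-1}=\frac{\kappa(\nu)}{\nu}\leq\frac{\kappa(\mu)}{\nu}\leq\theta_q
\]
to the load of a relevant window $V_q$ that was not full. The last inequality follows from \eqref{resolution} and \eqref{theta}, because $\nu\geq N_0$ is large in terms of $M$. Hence (P4) is preserved, and the selection can be continued until $u$ indices have been chosen.

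All the selected indices exceed $2n$, so $n$ is unchanged and (P1) and (P3) persist. Finally, the children have width at most $h/M$. Their due indices are therefore at least $M^{1/t}\nu\geq M\nu\geq4n$, which gives (P2) and the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{r-general}]
By Lemmas \ref{r-bulk-step} and \ref{r-plate-step}, the algorithm runs forever. Each plate step leaves $n$ unchanged and decreases the finite number of free plates with due index less than $4n$. Hence there are infinitely many bulk steps, and $n\to\infty$. Every $C_m$ is thus packed after finitely many steps, and it is never moved afterwards. The resulting packing is perfect because $\vol(\mathcal B)=\sum_{m\geq n_0}\vol(C_m)$.
\end{proof}

\section{Efficient Brick-Packing by Shearing}\label{s-pack}

We now prove Theorem \ref{r-pack}. The bricks are placed in a grid, with consecutive bricks touching along every grid line. To keep diagonal neighbours apart, we displace the grid lines by a small antisymmetric linear map.

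\begin{proof}[Proof of Theorem \ref{r-pack}]
After scaling and translating, we may assume that $s=1$ and $S=\prod_{r=1}^D[-\rho,L_r-\rho]$. Then $S$ contains
\[
G:=\prod_{r=1}^D[-\rho,k_r+\rho].
\]
Partition $S\setminus G$ according to the first coordinate in which a point lies outside the corresponding factor of $G$. This gives the $D$ margins, since $0<L_r-k_r-2\rho<2$ and $k_r\geq k/2$. It remains to pack the bricks in $G$.

Label the bricks arbitrarily as $Q_{\vec i}$, where $\vec i=(i_1,\dots,i_D)$ and $0\leq i_r<k_r$. Let $c_r(\vec i)\in[1-\eta,1]$ be the $r$th side of $Q_{\vec i}$. Let $A$ be the antisymmetric $D\times D$ matrix with
\[
A_{rl}:=2^{r+l}\operatorname{sgn}(l-r),
\]
and put $\delta:=2k\eta$. We position $Q_{\vec i}$ as $\prod_{r}[x_r(\vec i),y_r(\vec i)]$, where
\[
x_r(\vec i):=\delta(A\vec i)_r+\sum_{v=0}^{i_r-1}c_r(i_1,\dots,i_{r-1},v,i_{r+1},\dots,i_D),\qquad y_r(\vec i):=x_r(\vec i)+c_r(\vec i).
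\]
Since $k_r\leq2k$, we have
\begin{equation}\label{position}
-\delta\leq x_r(\vec i)-i_r-\delta(A\vec i)_r\leq0,\qquad-\delta\leq y_r(\vec i)-(i_r+1)-\delta(A\vec i)_r\leq0.
\end{equation}
Also $|(A\vec i)_r|\leq2^{2D+1}\cdot2k$. It follows that
\begin{equation}\label{grid}
|x_r(\vec i)-i_r|\leq\rho,\qquad|y_r(\vec i)-(i_r+1)|\leq\rho,
\end{equation}
so every $Q_{\vec i}$ lies in $G$. Finally, let $\vec e_r$ be the $r$th unit vector. As $A_{rr}=0$, we have the exact contact relation
\begin{equation}\label{contact}
x_r(\vec i+\vec e_r)=y_r(\vec i)\qquad(i_r<k_r-1).
\end{equation}

\textit{The interiors are disjoint.} Let $\vec i\neq\vec i'$ and $\vec z=\vec i'-\vec i$. If some $|z_r|\geq2$, the two bricks are separated by \eqref{grid}. If $\vec z=\pm\vec e_r$, their interiors are separated by \eqref{contact}. Otherwise $\vec z\in\{-1,0,1\}^D$ has at least two nonzero entries. For every $r$, the integer $(A\vec z)_r$ is then a nonempty signed sum of distinct powers of $2$, so it is nonzero. By antisymmetry,
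\[
\sum_{r=1}^Dz_r(A\vec z)_r=0.
\]
The terms with $z_r\neq0$ are nonzero integers, so $z_r(A\vec z)_r\geq1$ for some $r$. Interchanging $\vec i$ and $\vec i'$ if necessary, we may assume that $z_r=1$. Now \eqref{position} gives
\[
x_r(\vec i')-y_r(\vec i)\geq\delta(A\vec z)_r-\delta\geq0,
\]
as required.

\textit{The uncovered part of $G$.} Divide the $r$th side of $G$ into the \textit{joints} $[v-\rho,v+\rho]$, $0\leq v\leq k_r$, and the \textit{cores} $[v+\rho,v+1-\rho]$, $0\leq v<k_r$. Their products divide $G$ into $O(k^D)$ cells. By \eqref{grid}, the $r$th side of $Q_{\vec i}$ contains the core numbered $i_r$. Apart from that core, it can meet the interiors only of the two adjacent joints. There are three kinds of cells.

A cell with no joint among its factors is contained in one of the $Q_{\vec i}$.

Suppose that a cell has exactly one joint, namely $[v-\rho,v+\rho]$ in the $r$th coordinate. If $0<v<k_r$, then by \eqref{contact} the cell is covered by two bricks $Q_{\vec i}$ and $Q_{\vec i+\vec e_r}$. If $v=0$ or $v=k_r$, then at most one brick meets its interior, and the uncovered part is the product of a subinterval of the joint with $D-1$ cores. As $1-2\rho\geq\frac12$, this is a film. There are $O(k^{D-1})$ such cells.

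Finally, suppose that a cell has at least two joints. At most $2^D$ of the $Q_{\vec i}$ meet its interior. Cutting along the hyperplanes that contain their facets divides the uncovered part of the cell into $O(1)$ bricks. Each has two sides at most $2\rho$ and all sides at most $1$, so it is a splinter.
\end{proof}

\section{Beyond the Critical Exponent}\label{s-sharp}

Adding up sidelengths along lines is a standard device in the study of finite dissections; see, for instance, \cite{frankl-pach}. It remains available for infinite packings when the total surface area is finite. Let $\pi\colon\R^d\to\R^{d-1}$ be the projection that forgets the first coordinate, and let $|\cdot|$ denote measure in $\R^{d-1}$.

\begin{lemma}\label{r-lines}
Let $Q_n$, $n\geq n_0$, be arbitrarily rotated cubes of sidelengths $s_n$ that perfectly pack a brick $[0,L]\times B'$, and suppose that $\sum s_n^{d-1}<\infty$. Then $|\pi(Q_n)|=s_n^{d-1}$ for every $n$. Moreover, for almost every $y\in B'$, the set $F(y):=\{n:y\in\pi(Q_n)\}$ is finite and
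\[
\sum_{n\in F(y)}s_n=L.
\]
\end{lemma}

\begin{proof}
We have $|\pi(Q_n)|\ll s_n^{d-1}$, so $F(y)$ is finite for almost every $y$ by the Borel--Cantelli lemma. By Fubini's theorem, for almost every $y$ the cubes cover the segment $[0,L]\times\{y\}$ up to a set of length zero. When $F(y)$ is finite, they then cover all of it, since they are closed.

Let $\mathcal H$ be the countable family of hyperplanes that contain a facet of the brick or of some $Q_n$. For almost every $y$, the line $\R\times\{y\}$ lies in no member of $\mathcal H$, and none of its points lies on two distinct members of $\mathcal H$.

Fix $y$ with all of these properties. The line passes through the interior of every cube that it meets, so these cubes cut $[0,L]\times\{y\}$ into finitely many consecutive chords. Each endpoint of a chord lies on exactly one member of $\mathcal H$. At the first endpoint, this is the hyperplane $x_1=0$. The first cube therefore has a facet perpendicular to the line. Its chord has length equal to its sidelength and ends on another hyperplane perpendicular to the line. That hyperplane must contain a facet of the second cube, and so on. By induction, each cube met has a facet perpendicular to the line and contributes a chord of length $s_n$. This proves the formula for $L$.

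Every $Q_n$ is met by such a line, because $\pi(Q_n)$ has positive measure. Hence every $Q_n$ has a facet perpendicular to the first axis, and $|\pi(Q_n)|=s_n^{d-1}$.
\end{proof}

We will also use a theorem of Besicovitch \cite{besicovitch}: if $p_1,\dots,p_r$ are distinct primes and $v$ is a positive integer, then the $v^r$ positive real numbers
\begin{equation}\label{radicals}
p_1^{e_1/v}\cdots p_r^{e_r/v},\qquad e_1,\dots,e_r\in\{0,1,\dots,v-1\},
\end{equation}
are linearly independent over $\Q$.

\begin{proof}[Proof of Theorem \ref{r-sharp}]
Let $E$ be the set of real $t$ for which $\sum_{n\in F}n^{-t}=\sum_{n\in F'}n^{-t}$ for some distinct finite sets $F,F'$ of positive integers. For fixed $F\neq F'$, the difference of the two sums is a real analytic function of $t$. It is nonzero for large $t$, since the least element of the symmetric difference dominates. It therefore has at most countably many zeros, and so $E$ is countable.

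Let $t>\frac1{d-1}$, and suppose that a perfect packing exists. Lemma \ref{r-lines} applies with $s_n=n^{-t}$. Fix a finite set $F_0$ with $\sum_{n\in F_0}n^{-t}=L$, and a prime $p\geq n_0$ larger than every element of $F_0$. For almost every $y\in\pi(Q_p)$, the set $F(y)$ is finite, contains $p$, and satisfies
\begin{equation}\label{relation}
\sum_{n\in F(y)}n^{-t}=\sum_{n\in F_0}n^{-t}.
\end{equation}
Since $p\notin F_0$, this shows that $t\in E$. It remains to exclude rational $t$.

Suppose first that $t$ has denominator $v\geq2$ in lowest terms. Fix $y$ satisfying \eqref{relation}, and let $p_1,\dots,p_r$ be the primes that divide some element of $F(y)\cup F_0$. Each term of \eqref{relation} is a positive rational multiple of exactly one of the numbers \eqref{radicals}. The number corresponding to $p^{-t}$ involves $p$ with a nonzero exponent. Its coefficient is therefore positive on the left of \eqref{relation} and zero on the right. This contradicts Besicovitch's theorem.

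Suppose finally that $t$ is an integer, so that $(d-1)t\geq2$. The right side of \eqref{relation} is a rational number whose denominator is prime to $p$. Hence $F(y)$ must contain a multiple of $p$ other than $p$ itself. Thus almost all of $\pi(Q_p)$ is covered by the sets $\pi(Q_{jp})$ with $j\geq2$. Comparing measures and dividing by $p^{-(d-1)t}$, we obtain
\[
1\leq\sum_{j=2}^\infty\frac1{j^{(d-1)t}}\leq\sum_{j=2}^\infty\frac1{j^2}<1,
\]
a contradiction.
\end{proof}

\end{document}
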